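# Sharp growth of the constants in the uniform stability theorem for the inverse Sturm–Liouville problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savchuk and Shkalikov proved that a Sturm–Liouville potential is a Lipschitz function of its eigenvalues and norming constants, uniformly on sets of data of size at most $r$ and separation at least $h$. Their theorem gives no estimate for the constant. We determine its growth in every Sobolev space $W_2^\theta$, $\theta\ge0$. For large $r$, the logarithm of the optimal constant has exact order $r^{2/(2\theta+3)}\log(1/h)$. For each fixed $r$, the constant is comparable to a power of $h$, and we find the exponent. We also show that separation of the eigenvalues is not needed away from the right endpoint.

## 1. Introduction

### Setting

For real $\sigma\in L^2(0,\pi)$, the equation $-y''+\sigma'y=z^2y$ means the system
$$y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-\sigma y^{[1]}-(\sigma^2+z^2)y.$$
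Let $y(x,z)$ be the solution with $y(0)=0$, $y^{[1]}(0)=z$. Let $\rho_1^2<\rho_2^2<\dots$ be the Dirichlet eigenvalues, assumed positive, and let $\alpha_n=\int_0^\pi y(x,\rho_n)^2dx$ be the norming constants. The spectral data are $s=(\delta,\beta)$, where
$$\delta_n=\rho_n-n,\qquad \beta_n=\alpha_n-\pi/2.$$
They do not change when a constant is added to $\sigma$. We write $H^\theta=W_2^\theta$ and $\|\sigma\|_\theta=\inf_c\|\sigma-c\|_{H^\theta(0,\pi)}$.

Let $m=\lfloor\theta+1/2\rfloor$. The space $l_D^\theta$ of [1] consists of the data
$$\delta_n=x_{2n}+\sum_{j\le m,\ j\text{ odd}}\frac{c_j}{(2n)^j},\qquad \beta_n=x_{2n-1}+\sum_{2\le j\le m,\ j\text{ even}}\frac{c_j}{(2n)^j}$$
with $\|s\|_\theta^2=\sum k^{2\theta}|x_k|^2+\sum|c_j|^2<\infty$. For $r>0$ and $0\le h\le1/2$, let $\Omega^\theta(r,h)$ be the convex set of real data such that
$$\|s\|_\theta\le r,\qquad \rho_1\ge1,\qquad \rho_{n+1}-\rho_n\ge h,\qquad \alpha_n\ge h\quad(n\ge1).$$
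If $h>0$, each such $s$ comes from a function $\sigma_s$, unique up to a constant [4]. The optimal constants in the stability theorem are
$$R_\theta(r,h)=\sup_{s\in\Omega^\theta(r,h)}\|\sigma_s\|_\theta,\qquad L_\theta(r,h)=\sup_{s\ne s'\in\Omega^\theta(r,h)}\frac{\|\sigma_s-\sigma_{s'}\|_\theta}{\|s-s'\|_\theta}.$$

### Known results

Savchuk and Shkalikov ([1, Theorem 2.15], [2]) proved that $R_\theta$ and $L_\theta$ are finite for $\theta>0$. They note that the constants grow as $r\to\infty$ or $h\to0$, but give no rate. Their theorem also contains a reverse inequality, which concerns the direct problem and is not studied here. Hryniv [3] proved finiteness for $0\le\theta\le1$, including the endpoint $\theta=0$, again without a rate.

Bondarenko extended uniform stability to non-self-adjoint, matrix and higher-order operators [5, 6]. In [5] she explicitly leaves the computation of the constants aside. Zhao, Qi and Chen [7] proved uniform stability for even $L^2$ potentials under an a priori $L^1$ bound.

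Quantitative results exist for related questions: error control in reconstruction algorithms [8], lower Riesz bounds for exponentials [9], and spectral continuity for half-line Dirac operators [10]. To my knowledge, the growth of $R_\theta$ and $L_\theta$ has not been determined for any $\theta$.

### New results

**Theorem 1 (joint growth in $r$ and $h$).** For each $\theta\ge0$ there are $c,C,r_*>0$, depending only on $\theta$, such that for all $r\ge r_*$ and $0<h\le1/2$,
$$h^{-c\,r^{2/(2\theta+3)}}\le R_\theta(r,h),\ L_\theta(r,h)\le h^{-C(1+r)^{2/(2\theta+3)}}.$$
The upper bounds hold for all $r>0$.

For fixed $r$ we find the exact power of $h$. Let $\kappa\ge0$ be the largest integer such that $\rho_n=\dots=\rho_{n+\kappa}$ for some $n$ and some $s\in\Omega^\theta(r,0)$. Put
$$\nu=\begin{cases}\kappa&\text{if }\kappa\ge1,\\ 1/2&\text{if }\kappa=0\text{ and some }s\in\Omega^\theta(r,0)\text{ has some }\alpha_n=0,\\ 0&\text{otherwise.}\end{cases}$$

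**Theorem 2 (exact exponents).** Fix $\theta\ge0$ and $r>0$. If $\nu>0$, then for $0<h\le1/2$,
$$R_\theta(r,h)\asymp h^{-\gamma},\qquad L_\theta(r,h)\asymp h^{-1-\gamma},\qquad \gamma=\begin{cases}\nu(1+2\theta)/3,&\theta>0,\\ \nu,&\theta=0.\end{cases}$$
If $\nu=0$, both quantities are $\asymp1$. The implied constants depend only on $\theta$ and $r$. For $\theta=0$, $\nu$ is the largest integer $k\ge0$ with $k(k+1)(k+2)\le12r^2$.

For potentials $\sigma'\in L^2$, that is for $\theta=1$, the optimal Lipschitz constant is thus of order $h^{-\nu-1}$. The factor $\gamma/\nu$ jumps from $1/3$ to $1$ at $\theta=0$. The reason is that only for $\theta=0$ can a cluster of eigenvalues move to infinity inside a ball of data.

**Theorem 3 (no separation).** Let $\theta\ge0$, $r,b>0$ and $0<a<\pi$. If $s,s'\in\bigcup_{h>0}\Omega^\theta(r,h)$ have all norming constants at least $b$, then
$$\inf_c\|\sigma_s-\sigma_{s'}-c\|_{H^\theta(0,a)}\le C(\theta,r,a,b)\,\|s-s'\|_\theta.$$

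As in [3], we use the Gelfand–Levitan equation and the positivity of its operator. The exact exponents come from reflecting the interval, which turns a cluster of eigenvalues into a few very large spectral weights. We then estimate the boundary layer that these weights create.

A prime on an object built from spectral data refers to a second set of data.

## 2. Known formulas

Let $\langle\cdot,\cdot\rangle_x$ and $|\cdot|_x$ be the inner product and norm of real $L^2(0,x)$. For real $\phi\in L^2(0,2a)$ put $F(x,t)=\phi(|x-t|)-\phi(x+t)$. For $x\le a$, let $A_x$ be the identity plus the integral operator with kernel $F$ on $L^2(0,x)$, and let $f_x=F(x,\cdot)$. A lower bound for $A_a$ is inherited by every $A_x$. If $A_a$ is positive definite, set
$$\Sigma[\phi](x)=2\phi(2x)+2\langle A_x^{-1}f_x,f_x\rangle_x.$$

For real sequences with $(\rho_n-n),(w_n-2/\pi)\in\ell^2$, put
$$\phi_{\rho,w}(x)=\frac12\sum_{n\ge1}\Big(w_n\cos\rho_nx-\frac2\pi\cos nx\Big).$$
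The series converges in $L^2(0,2\pi)$; see Lemma 4. For $\phi=\phi_{\rho,w}$ and $a\le\pi$, Parseval's identity gives
$$\langle A_au,u\rangle_a=\sum_{n\ge1}w_n\hat u(\rho_n)^2,\qquad \hat u(z)=\int_0^au(t)\sin zt\,dt.\tag{1}$$
Hryniv and Mykytyuk [4, §5] proved that, modulo constants,
$$\sigma_s=\Sigma[\phi_{\rho,w}],\qquad w_n=1/\alpha_n.\tag{2}$$

Extend $\rho,\delta$ to odd sequences on $\mathbb Z$, and $\beta$ to an even sequence with $\beta_0=0$. By [3, §2.2], the function $S(z)=y(\pi,z)$ satisfies
$$S(z)=\pi z\prod_{k\ge1}\frac{\rho_k^2-z^2}{k^2},\qquad 2\rho_n\alpha_n=\dot S(\rho_n)\,y^{[1]}(\pi,\rho_n),$$
where the dot denotes $d/dz$. Comparison with the product for the sine gives
$$\frac{S(z)}{\sin\pi z}=\prod_{k\in\mathbb Z}\Big(1+\frac{\delta_k}{k-z}\Big),\tag{3}$$
$$|\dot S(\rho_n)|=\pi P_n,\qquad P_n=\prod_{k\ne n}\frac{\rho_k-\rho_n}{k-n}=\prod_{k\ne n}(1+t_{nk}),\qquad t_{nk}=\frac{\delta_k-\delta_n}{k-n}.$$
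Sums and products over $k\ne n$ are taken over $\mathbb Z$, symmetrically about $n$.

The function $\tilde\sigma(x)=-\sigma(\pi-x)$ has the same eigenvalues as $\sigma$, and the reflected eigenfunctions. Its norming constants are therefore
$$\tilde\alpha_n=\frac{\rho_n^2\alpha_n}{y^{[1]}(\pi,\rho_n)^2}=\frac{\pi^2P_n^2}{4\alpha_n}.\tag{4}$$

We also use two classical inequalities.

- **Kadec's theorem** [11]. If $\mu_n$ are real and $|\mu_n-n|\le1/5$ for $n\in\mathbb Z$, then $\|f\|_{L^2(\mathbb R)}^2\le C\sum|f(\mu_n)|^2$ for every entire $f\in L^2(\mathbb R)$ of exponential type at most $\pi$. The constant is absolute.

- **The Turán–Nazarov inequality** [12]. If $v$ is a linear combination of $d$ exponentials $e^{i\xi t}$ with real $\xi$, and $I_0$ is a measurable subset of an interval $I$, then $\sup_I|v|\le(C|I|/|I_0|)^{d-1}\sup_{I_0}|v|$. Taking $I_0$ to be the set where $|v|^2$ is at most twice its mean gives
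$$|v(x)|^2\le C_d\,x^{-1}\int_0^x|v|^2.\tag{5}$$

## 3. Quantitative reconstruction

In Sections 3 and 4, constants depend only on $\theta$, and on $a$ where it occurs.

### An algebra of sequences

Let $\mathcal B$ be the space of sequences $\xi$ on $\mathbb Z$ such that $\check\xi=\sum\xi_ne^{inx}$ belongs to the nonperiodic space $H^\theta(0,2\pi)$, with the induced norm. Put $\langle n\rangle=1+|n|$ and $\tau=\min(\theta,1/4)$. Fix an integer $p\ge1$ with $p\tau\ge\theta$.

**(B1)** We have $\|\xi\|_{\mathcal B}\le C\|\langle n\rangle^\theta\xi_n\|_{\ell^2}$. For $j\ge1$, the sum $\sum_{n\ne0}n^{-j}e^{inx}$ is a polynomial on $(0,2\pi)$. Hence $s\mapsto(\delta,\beta)$ is bounded from $l_D^\theta$ to $\mathcal B^2$, and convolution with $(n^{-j})_{n\ne0}$ is bounded on $\mathcal B$.

**(B2)** We have $|\xi_n|\le C\langle n\rangle^{-\tau}\|\xi\|_{\mathcal B}$, because the periodic and nonperiodic spaces $H^\tau$ coincide.

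**(B3)** We have $\|\xi\zeta\|_{\mathcal B}\le C\|\xi\|_{\mathcal B}\|\zeta\|_{\mathcal B}$. Indeed, periodic convolution satisfies $\partial(f*g)=f*\partial g+(g(0)-g(2\pi))f$ on $(0,2\pi)$. Induction proves the claim for integer $\theta$, and bilinear interpolation gives the rest.

**(B4)** Let $f\in C^{p+1}(I)$ on an interval $I\ni0$, with $f(0)=0$. If $\xi,\xi'$ take values in $I$ and have $\mathcal B$-norms at most $M$, where $M\ge2$, then
$$\|f(\xi)-f(\xi')\|_{\mathcal B}\le M^C\|f\|_{C^{p+1}(I)}\|\xi-\xi'\|_{\mathcal B}.$$
To see this, apply (B3) to the Taylor polynomial of degree $p$. The remainders differ by at most $C\|f\|_{C^{p+1}}(|\xi_n|+|\xi_n'|)^p|\xi_n-\xi_n'|$, which is controlled by (B2) and (B1).

**Lemma 4.** Put $g_n=w_n-2/\pi$, extended evenly with $g_0=0$. Let $M\ge2$ and $D\ge1$. On the set where $\|\delta\|_{\mathcal B},\|g\|_{\mathcal B}\le M$ and $\|\delta\|_\infty\le D$, the map $(\delta,g)\mapsto\phi_{\rho,w}\in H^\theta(0,2\pi)$ has Lipschitz constant at most $M^Ce^{CD}$.

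*Proof.* For finitely supported $\delta$ and $g$,
$$4\phi_{\rho,w}=\check g+\sum_{k\ge1}\frac{(ix)^k}{k!}\big((2/\pi+g)\delta^k\big)^{\vee}.$$
Multiplication by $x^k$ has norm at most $C^k$ on $H^\theta(0,2\pi)$. By (B3) and (B4), the $k$th term is Lipschitz on the whole set, with constant $M^C(CD)^k/k!$. Sum over $k$. The case $\theta=0$, applied to truncations, shows that the series defining $\phi_{\rho,w}$ converges in $L^2$ and that the identity holds in general. ∎

### The Gelfand–Levitan map

For Hilbert-space-valued functions on a fixed interval, let $X=H^\theta\cap L^\infty$. The operators below take values in $\mathbb RI\oplus\mathfrak S_2$, where $\mathfrak S_2$ is the Hilbert–Schmidt class. We use the following standard rules.

**(X)** Bounded bilinear maps act boundedly on $X$. If $\|B\|_X\le M$ and $\|B^{-1}\|_{L^\infty}\le M$, with $M\ge2$, then $\|B^{-1}\|_X\le M^C$. On this set, inversion has Lipschitz constant at most $M^C$.

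For $\theta<1$ these rules follow from the difference-quotient norm and the identity $B_1^{-1}-B_2^{-1}=B_1^{-1}(B_2-B_1)B_2^{-1}$. For $\theta\ge1$ one also uses Leibniz's rule and the fact that $H^1$ functions are multipliers of $H^t$ for $0\le t\le1$.

**Lemma 5.** Let $0<a\le\pi$.

(i) Put $\psi_x(u)=x\phi(xu)$. The linear map $\phi\mapsto\psi$ is bounded from $H^\theta(0,2a)$ to $X((0,a);L^2(0,2))$.

(ii) Let $M\ge2$. On the set where $\|\phi\|_{H^\theta(0,2a)}\le M$ and $A_a\ge1/M$, the map $\phi\mapsto\Sigma[\phi]\in H^\theta(0,a)$ has Lipschitz constant at most $M^C$.

*Proof.* Let $e=1/2$ if $\theta\le1/2$, and $e=0$ otherwise. We first show that $\Xi_x=x^e\phi(x\,\cdot)$ satisfies $\|\Xi\|_X\le C\|\phi\|_{H^\theta}$.

When $e=1/2$ we have $\|\Xi_x\|_{L^2(0,2)}\le\|\phi\|_{L^2}$. This settles $\theta=0$. For $\theta>0$, scaling and the embedding $H^\tau\subset L^{2/(1-2\tau)}$ give
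$$\|\phi(u\,\cdot)\|_{H^\theta(0,a)}^2\le Cu^{2\tau-1}\|\phi\|_{H^\theta}^2,\qquad 0<u<2.$$
Integrating in $u$ shows that $x\mapsto\phi(x\,\cdot)$ lies in $H^\theta((0,a);L^2(0,2))$. For $\theta>1/2$, Sobolev embedding finishes the argument. For $0<\theta\le1/2$, multiplication by $\sqrt x$ is bounded on $H^\theta$, since
$$\int_0^x\frac{(\sqrt x-\sqrt y)^2}{(x-y)^{1+2\theta}}\,dy\le Cx^{1-2\theta}\le C.$$
This proves the bound for $\Xi$. Since $\psi_x=x^{1-e}\Xi_x$ and $x^{1-e}\in X$, part (i) follows.

For $\psi\in L^2(0,2)$, let $T_\psi$ be the operator on $L^2(0,1)$ with kernel $\psi(|u-v|)-\psi(u+v)$, and let $b_\psi(u)=\psi(1-u)-\psi(1+u)$. Both depend linearly and boundedly on $\psi$. Rescaling $(0,x)$ to $(0,1)$ turns $A_x$ into $I+T_{\psi_x}$, and
$$\langle A_x^{-1}f_x,f_x\rangle_x=x^{1-2e}\big\langle(I+T_{\psi_x})^{-1}b_{\Xi_x},b_{\Xi_x}\big\rangle_1.$$
Now (ii) follows from (X). ∎

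The maps in Lemmas 4 and 5 vanish at zero, so these lemmas also bound their values.

## 4. Proof of Theorem 1

Put $N=m+\lceil(1+r)^{2/(2\theta+3)}\rceil$, and let $s\in\Omega^\theta(r,h)$ with $0<h\le1/2$.

**Lemma 6.** We have $\|\delta\|_{\ell^2}\le CN^{3/2}$, $\|\delta\|_\infty\le CN$, and $P_n\ge h^{CN}$ for all $n$.

*Proof.* For $n\ge1$ write $\delta_n=x_{2n}+\Pi(n)$, where $\Pi(n)=\sum_{j=1}^mb_jn^{-j}$. Then $\sum_{n\ge N}x_{2n}^2\le N^3$. Let $M$ be the maximum of $N$ and the numbers $|b_j|^{1/(j+1)}$. It follows that $\sum_{n\ge M}\delta_n^2\le CM^3$.

Hence $|\delta_{n_*}|\le CM$ for some $n_*\in[2M,4M]$. For $1\le n\le2M$ we have $0<\rho_n\le\rho_{n_*}$, so $|\delta_n|\le CM$. Therefore
$$\|\delta\|_{\ell^2}^2\le CM^3,\qquad \frac1N\sum_{n=N}^{2N}\Pi(n)^2\le CM^2.$$
The matrices $\big(N^{-1}\sum_{n=N}^{2N}(N/n)^{i+j}\big)_{i,j=1}^m$ are positive definite for $N\ge m$ and have a positive definite limit. Thus $|b_j|\le CMN^j$. If $M>N$, then $M^{j+1}=|b_j|$ for some $j\ge1$, so $M\le CN$. This proves the first bound.

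Since $\delta_{k+1}\ge\delta_k-1$ on $\mathbb Z$, a term of modulus $D$ forces at least $D/2$ terms of modulus at least $D/2$. So $D^3\le CN^3$, which is the second bound.

Choose $K\asymp N$ with $K\ge4\|\delta\|_\infty$. Every factor of $P_n$ is at least $h$. For $|k-n|>K$ we have $|t_{nk}|\le1/2$, and the terms $\delta_n/(k-n)$ cancel by symmetry. Hence
$$\Big|\sum_{|k-n|>K}\log(1+t_{nk})\Big|\le\Big|\sum_{|k-n|>K}\frac{\delta_k}{k-n}\Big|+\sum_{|k-n|>K}t_{nk}^2\le CN.\tag{6}$$
Thus $P_n\ge h^{2K}e^{-CN}\ge h^{CN}$. ∎

**Lemma 7.** For $u\in L^2(0,\pi)$ we have $\sum_{n\ge1}\hat u(\rho_n)^2\ge h^{CN}|u|_\pi^2$.

*Proof.* We use the classical Lagrange interpolation argument (see [11]). By (1) the left side is a bounded quadratic form, so we may assume $u\in C_c^\infty(0,\pi)$. By (3), $S(z)/\sin\pi z\to1$ uniformly on the circles $|z|=j+1/2$ as $j\to\infty$. The residue theorem gives
$$\frac{\hat u(z)}{S(z)}=\sum_{n\in\mathbb Z}\frac{a_n}{z-\rho_n},\qquad a_n=\frac{\hat u(\rho_n)}{\dot S(\rho_n)}\in\mathbb R.$$
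On the line $\operatorname{Im}z=N$, formula (3) and Cauchy–Schwarz give
$$|S(z)|\le\exp\big(\pi N+C\|\delta\|_{\ell^2}N^{-1/2}\big)\le e^{CN}.$$
Separation and Schur's test give
$$\int_{\mathbb R}\Big|\sum_n\frac{a_n}{x+iN-\rho_n}\Big|^2dx=\sum_{n,k}\frac{4\pi N\,a_na_k}{4N^2+(\rho_n-\rho_k)^2}\le\frac Ch\sum_na_n^2.$$
Finally, $|u|_\pi\le Ce^{\pi N}\|\hat u(\cdot+iN)\|_{L^2(\mathbb R)}$ by Plancherel's theorem, and $|\dot S(\rho_n)|\ge h^{CN}$ by Lemma 6. Combining these estimates proves the lemma. ∎

**Upper bounds.** Note that $2+r\le e^{CN}$ and $e^N\le h^{-2N}$. Apply (B4) to $f(t)=(\pi/2+t)^{-1}-2/\pi$ on $[h-\pi/2,\infty)$. It shows that $s\mapsto g=f(\beta)$ has Lipschitz constant at most $h^{-CN}$. By Lemmas 4 and 6, the norm and the Lipschitz constant of $s\mapsto\phi_{\rho,1/\alpha}$ are at most $h^{-CN}$.

Since $\alpha_n\le C(1+r)$, formula (1) and Lemma 7 give $A_\pi\ge h^{CN}$. Now (2) and Lemma 5 give $R_\theta,L_\theta\le h^{-CN}$.

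The lower bounds rest on the fact that a small norming constant forces a large potential.

**Lemma 8.** Suppose that $\rho_n\ge1$ and $\min(\alpha_n,\tilde\alpha_n)\le\varepsilon$.

(i) For $0\le t\le1$ we have $1+\|\sigma\|_t\ge c_t\,\varepsilon^{-(1+2t)/6}$.

(ii) If also $\rho_n\ge1/\varepsilon$, then $1+\|\sigma\|_0\ge c\,\varepsilon^{-1/2}$.

*Proof.* By reflection we may assume $\alpha_n\le\varepsilon$. Let $\ell=c_1(1+\|\sigma\|_t)^{-2/(1+2t)}$ with $c_1$ small. Subtract from $\sigma$ its mean over $(0,\ell)$. By Poincaré's inequality, $\sigma_\ell=\ell\sigma(\ell\,\cdot)$ satisfies
$$\|\sigma_\ell\|_{L^2(0,1)}\le C\ell^{1/2+t}\|\sigma\|_t\le C\sqrt{c_1}.$$
The function $v(u)=y(\ell u,\rho_n)$ solves the equation with coefficient $\sigma_\ell$ and frequency $\xi=\ell\rho_n$. Put $\mu=\max(1,\xi)$. The vector $(v,v^{[1]}/\mu)$ starts at $(0,\min(1,\xi))$ and solves the system with matrix
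$$\begin{pmatrix}0&\mu\\-\xi^2/\mu&0\end{pmatrix}+\begin{pmatrix}\sigma_\ell&0\\-\sigma_\ell^2/\mu&-\sigma_\ell\end{pmatrix}.$$
The propagator of the first matrix is bounded on $[0,1]$ uniformly in $\xi$. The second matrix has $L^1$ norm $O(\sqrt{c_1})$. Gronwall's inequality gives $|v(u)-\sin\xi u|\le C\sqrt{c_1}\min(1,\xi)$. For small $c_1$ we obtain
$$\varepsilon\ge\ell\int_0^1v^2\ge c\,\ell\min(1,\ell^2\rho_n^2).$$
This gives $\ell^3\le C\varepsilon$ in case (i), and $\ell\le C\varepsilon$ in case (ii). ∎

**Lower bounds.** Let $K=\lfloor(2^{-\theta}r)^{2/(2\theta+3)}\rfloor$. Take $\beta=0$, $\rho_j=1+(j-1)h$ for $1\le j\le K$, and $\rho_j=j$ for $j>K$. Then $\|s\|_\theta^2\le(2K)^{2\theta}K^3\le r^2$, so $s\in\Omega^\theta(r,h)$. Moreover,
$$P_1=\prod_{j=2}^K\frac{\rho_j^2-1}{j^2-1}\le h^{K-1}.$$
Formula (4) and Lemma 8(i) with $t=0$ give $1+R_\theta\ge c\,h^{-(K-1)/3}$. Comparison with $s=0$ gives $L_\theta\ge R_\theta/r$. Since $h\le1/2$, both lower bounds follow for large $r$. Theorem 1 is proved. ∎

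## 5. The effect of finitely many large weights

Fix $\theta\ge0$, $0<a\le\pi$ and $M\ge2$. Constants in this section depend only on these numbers. Consider
$$\phi(x)=\phi^0(x)+\frac12\sum_{j\in E}w_j\cos\rho_jx$$
under the following assumptions:

- $\|\phi^0\|_{H^\theta(0,2a)}\le M$, and the operator built from $\phi^0$ satisfies $A_a^0\ge1/M$;
- $|E|\le M$, the numbers $\rho_j\ge1$ are distinct, and $0<w_j\le W$, where $W\ge1$;
- if $\theta>0$, then also $\rho_j\le M$.

No separation of the $\rho_j$ is assumed. Put $\Gamma_t=W^{(1+2t)/6}$ if $\theta>0$, and $\Gamma_0=W^{1/2}$ if $\theta=0$.

**Proposition 9.** Modulo constants, $\|\Sigma[\phi]\|_{H^t(0,a)}\le C\Gamma_t$ for $t\in\{0,\theta\}$. For a second collection satisfying the same assumptions with the same $E$, put
$$\eta=\|\phi^0-\phi^{0\prime}\|_{H^\theta}+\max_j|\rho_j-\rho_j'|+\max_j\Big|\log\frac{w_j'}{w_j}\Big|+\max_{i\ne j}\Big|\log\frac{|\rho_i'-\rho_j'|}{|\rho_i-\rho_j|}\Big|.$$
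If $\eta\le c$, then, modulo constants, $\|\Sigma[\phi]-\Sigma[\phi']\|_{H^\theta(0,a)}\le C\Gamma_\theta\,\eta$.

*Proof.* **Step 1: a formula with positive terms.** Put $e_j(t)=\sin\rho_jt$ and $\mathsf W=\operatorname{diag}(w_j)$. For fixed $x$ define
$$[u,v]=\langle(A_x^0)^{-1}u,v\rangle_x,\qquad \Lambda v=v(x)-[f_x^0,v],\qquad G_{ij}=[e_i,e_j],\qquad z_j=\Lambda e_j.$$
Then $[v,v]\asymp|v|_x^2$. We claim that
$$\Sigma[\phi]=\Sigma[\phi^0]+\sum_jw_j-2Q,\qquad Q=z^T(\mathsf W^{-1}+G)^{-1}z.\tag{7}$$
This is the classical finite-rank formula of Gelfand–Levitan and Jost–Kohn; compare [1, Lemma 2.1].

To verify it, write $\langle A_x^{-1}f_x,f_x\rangle_x=\max_v\big(2\langle f_x,v\rangle_x-\langle A_xv,v\rangle_x\big)$ and substitute $v=(A_x^0)^{-1}f_x^0+u$. The result is
$$[f_x^0,f_x^0]+\sum_jw_je_j(x)^2-\min_u\Big(\langle A_x^0u,u\rangle_x+\sum_jw_j\big(z_j-\langle e_j,u\rangle_x\big)^2\Big).$$
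The minimum equals $Q$. Since $\cos2\rho_jx+2e_j(x)^2=1$, formula (7) follows. Lemma 5 controls $\Sigma[\phi^0]$, so it remains to estimate $Q$ and $Q-Q'$.

We have $1+Q=\det(I+\mathsf W(G+zz^T))/\det(I+\mathsf WG)$. Expansion in principal minors gives
$$Q=\frac{\sum_{J\subset E}D_Jq_J}{\sum_{J\subset E}D_J},\qquad D_J=\det G_J\prod_{j\in J}w_j,\qquad q_J=z_J^TG_J^{-1}z_J=\max_{0\ne v\in V_J}\frac{(\Lambda v)^2}{[v,v]}.\tag{8}$$
Here $V_J=\operatorname{span}\{e_j:j\in J\}$, $D_\emptyset=1$ and $q_\emptyset=0$.

For $|J|=d$, let $v_0,\dots,v_{d-1}$ be the basis of $V_J$ in which $v_i$ has Laplace transform
$$\zeta^{2(d-1-i)}\Big/\prod_{j\in J}(\zeta^2+\rho_j^2).$$
The transform of $e_j$ is $\rho_j/(\zeta^2+\rho_j^2)$. Evaluating the numerators at $\zeta^2=-\rho_j^2$ shows that the matrix expressing the $e_j$ through the $v_i$ has determinant $\pm\prod\rho_j\prod_{i<j}(\rho_i^2-\rho_j^2)$. Thus
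$$D_J=c_J\det\big([v_i,v_k]\big),\qquad c_J=\prod_{j\in J}w_j\rho_j^2\prod_{i,j\in J,\ i<j}(\rho_i^2-\rho_j^2)^2,\qquad \frac{c_J'}{c_J}=1+O(\eta).\tag{9}$$

**Step 2: the case $\theta=0$.** By (5), $|\Lambda v|\le Cx^{-1/2}|v|_x$ on $V_J$, so $q_J\le C/x$. Hadamard's inequality gives $D_J\le(CWx)^{|J|}$. Hence
$$\sum_{J\ne\emptyset}D_J\Big/\sum_JD_J\le C\min(1,Wx),$$
and $0\le Q\le C\min(1/x,W)$.

To compare two collections, let $U=\prod_{j\in J}U_j$, where
$$U_jv(t)=v(t)+\frac{\rho_j^2-\rho_j'^2}{\rho_j'}\int_0^t\sin\big(\rho_j'(t-u)\big)\,v(u)\,du.$$
The operator $U_j$ multiplies Laplace transforms by $(\zeta^2+\rho_j^2)/(\zeta^2+\rho_j'^2)$, so $Uv_i=v_i'$. The kernel of $U_j-I$ is $O(\eta)$, however large $\rho_j$ is. Hence $|Uv(t)-v(t)|\le C\eta|v|_x$ for $t\le x$, and
$$[Uv,Uv]'=(1+O(\eta))[v,v],\qquad |\Lambda'Uv-\Lambda v|\le C\eta|v|_x.$$
By (8) and (9), $D_J'=(1+O(\eta))D_J$ and $|q_J'-q_J|\le C\eta/x$. Therefore $|Q-Q'|\le C\eta\min(1/x,W)$. Since $\int_0^\infty\min(1/x,W)^2dx=2W$, the case $\theta=0$ follows.

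**Step 3: the case $\theta>0$.** Expanding the Laplace transform at infinity shows that $v_i(t)=t^{2i+1}/(2i+1)!+\cdots$ is entire in $t$ and the $\rho_j$. Thus $u_i(x,u)=x^{-2i-1}v_i(xu)$ is entire in all its variables.

The functions $u_i(x,\cdot)$ vanish to different orders at $0$. They are therefore linearly independent, even when $x=0$ or some $\rho_j$ coincide. By compactness, their Gram matrix in $L^2(0,1)$ is at least $cI$ for $x\in[0,a]$ and $\rho_j\in[1,M]$.

With $\psi_x=x\phi^0(x\,\cdot)$ and the notation of Lemma 5, put
$$\mathcal G_{ik}=\langle(I+T_{\psi_x})^{-1}u_i,u_k\rangle_1,\qquad \lambda_i=u_i(x,1)-\langle(I+T_{\psi_x})^{-1}b_{\psi_x},u_i\rangle_1.$$
Then $\mathcal G\ge cI$. Set $Y_J=\det\mathcal G$, $Z_J=Y_J\,\lambda^T\mathcal G^{-1}\lambda$ and $n_J=d(2d+1)$, with $Y_\emptyset=c_\emptyset=1$. Rescaling gives
$$D_J=c_Jx^{n_J}Y_J,\qquad D_Jq_J=c_Jx^{n_J-1}Z_J.$$

Let $0<\ell\le a$ and $x=\ell y$. The functions $\ell\phi^0(\ell\,\cdot)$ are bounded in $H^\theta(0,2)$, and depend on $\phi^0$ in a Lipschitz way, uniformly in $\ell$. By Lemma 5(i) and (X), the functions $Y_J(\ell\,\cdot)$ and $Z_J(\ell\,\cdot)$ are bounded in $X(0,1)$. They differ from their primed versions by $O(\eta)$ in that norm, uniformly in $\ell$.

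Put $\omega_J=c_J\ell^{n_J}/\sum_Ic_I\ell^{n_I}$. Then $\sum\omega_J=1$, $\omega_J'=(1+O(\eta))\omega_J$, and
$$\ell Q(\ell y)=\frac{\sum_{J\ne\emptyset}\omega_Jy^{n_J-1}Z_J(\ell y)}{\sum_J\omega_Jy^{n_J}Y_J(\ell y)}.$$
The denominator is at least $c$ on $[1/4,1]$. If $\ell\le W^{-1/3}$, it is at least $c$ on all of $[0,1]$: indeed $c_J\le CW^d$ and $n_J\ge3d$, so $\omega_\emptyset\ge c$. By (X), on these intervals $\ell Q(\ell\,\cdot)$ has $X$-norm at most $C$, and $\ell(Q-Q')(\ell\,\cdot)$ has $X$-norm at most $C\eta$.

Let $\ell_j=2^{-j}a$ for $j\ge0$, and let $j_0$ be the first index with $\ell_{j_0}\le W^{-1/3}$. Take a smooth dyadic partition of unity on $[0,a]$ subordinate to the intervals $[\ell_j/4,\ell_j]$, $j<j_0$, and $[0,\ell_{j_0}]$. Scaling back gives
$$\|Q\|_{H^t(0,a)}\le C\sum_{j\le j_0}\ell_j^{-1/2-t}\le CW^{(1+2t)/6}.$$
The same bound, multiplied by $\eta$, holds for $Q-Q'$. ∎

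## 6. Proofs of Theorems 2 and 3

Constants may now depend on $\theta$ and $r$, but not on $h$.

### The number ν

There is $c_0\in(0,1]$ such that, on $\Omega^\theta(r,0)$ and for all $n\ge1$,
$$\rho_{n+\kappa+1}-\rho_n\ge c_0,\qquad\text{and}\qquad \alpha_n\ge c_0\ \text{ if }\nu=0.\tag{10}$$
For $\theta>0$ this follows from weak compactness of $\Omega^\theta(r,0)$ and the uniform decay (B2).

For $\theta=0$ put $r_k^2=\sum_{j=0}^k(j-k/2)^2=k(k+1)(k+2)/12$. If $\rho_{n+k}-\rho_n\le\varepsilon$, then $r\ge r_k-\varepsilon\sqrt{k+1}$. Conversely, for any $n\ge1$, the data
$$\delta_{n+j}=k/2-j\quad(0\le j\le k),\qquad\text{all other coordinates zero},\tag{11}$$
have norm $r_k$ and satisfy $\rho_n=\dots=\rho_{n+k}$. So $\kappa=\max\{k:r_k\le r\}$. If $\kappa=0$, then $r<1/\sqrt2$, so $\alpha_n\ge\pi/2-r>0$. This proves (10) and the formula for $\nu$ in Theorem 2.

If $\nu=0$, then by (10) the set $\Omega^\theta(r,h)$ is independent of $h$ for small $h$, and Theorem 1 bounds $R_\theta$ and $L_\theta$. In all cases, both quantities are positive and nonincreasing in $h$. For Theorem 2 it therefore suffices to consider $\nu>0$ and small $h$.

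### Removing the exceptional indices

Fix an integer $K\ge1$ with $K\ge8\|\delta\|_\infty$ throughout $\Omega^\theta(r,0)$. In particular $K\ge\kappa$. Given $s$, let $E$ be the set of $n\ge1$ within distance $K$ of some $k\ge1$ with $|\delta_k|+|\beta_k|\ge1/10$. Then $|E|\le C$. If $\theta>0$, then $E\subset[1,C]$ by (B2).

For positive $n\notin E$,
$$|\delta_n|,|\beta_n|\le1/5,\qquad |t_{nk}|\le1/2\quad(k\ne n).\tag{12}$$
The same inequalities hold, with the same $E$, for every $s'\in\Omega^\theta(r,0)$ with $\|s-s'\|_\theta\le c$.

For $a<\pi$, condition (12) implies
$$\sum_{n\ge1,\ n\notin E}\hat u(\rho_n)^2\ge c_a|u|_a^2,\qquad u\in L^2(0,a).\tag{13}$$
To prove this, put $\varepsilon=(\pi-a)/(2|E|+1)$ and
$$B(z)=\prod_{j\in E}\sin\big(\varepsilon(z-j)\big)\sin\big(\varepsilon(z+j)\big).$$
The function $B\hat u$ has type at most $\pi$, and $|B|\le1$ on $\mathbb R$. Apply Kadec's theorem with $\mu_n=n$ for $|n|\in E$ and $\mu_n=\rho_n$ otherwise. It bounds $\|B\hat u\|_{L^2(\mathbb R)}^2$ by a constant times the left side of (13).

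For functions of type at most $\pi$, the $L^2$ norms on $\mathbb R$ and on $\mathbb R+i$ are comparable. On $\mathbb R+i$ we have $|B|\ge(\sinh\varepsilon)^{2|E|}$. This proves (13).

**Proof of Theorem 3.** By (B4) and Lemma 4, the map $s\mapsto\phi_{\rho,1/\alpha}$ is bounded and Lipschitz with constants depending only on $\theta,r,b$. By (1), (12) and (13), $A_a\ge c_a$. Apply Lemma 5 and (2). ∎

### The reflected weights

Let $s,s'\in\Omega^\theta(r,h)$, and let $\Delta=\|s-s'\|_\theta\le ch$. By convexity, it suffices to prove the Lipschitz bound for such pairs. Put
$$w_n=\frac1{\alpha_n},\qquad \tilde w_n=\frac1{\tilde\alpha_n}=\frac{4\alpha_n}{\pi^2P_n^2}.$$

*Indices outside $E$.* Let $\chi$ be the indicator of $\{n\in\mathbb Z:n\ne0,\ |n|\notin E\}$. Multiplication by $\chi$ has norm at most $C$ on $\mathcal B$, and $\|1-\chi\|_{\mathcal B}\le C$. We claim that
$$\|\chi\log P\|_{\mathcal B}\le C,\qquad \|\chi(\log P-\log P')\|_{\mathcal B}\le C\Delta.\tag{14}$$

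Expand $\log(1+t_{nk})$ to order $p$. For $1\le j\le p$,
$$\sum_{k\ne n}t_{nk}^j=\sum_{i=0}^j\binom ji(-\delta_n)^{j-i}\sum_{k\ne n}\frac{\delta_k^i}{(k-n)^j}.$$
The inner sum is constant when $i=0$. By (B1) and (B3), the right side is a continuous polynomial map of $\delta$ from $\mathcal B$ to $\mathcal B$.

By (B2), $|t_{nk}|\le C\langle n\rangle^{-\tau}|k-n|^{-3/4}$. Hence, by (12), when $\chi_n=1$ the Taylor remainders at $t_{nk}$ and $t_{nk}'$ differ by at most
$$C(|t_{nk}|+|t_{nk}'|)^p|t_{nk}-t_{nk}'|\le C\langle n\rangle^{-\theta}\,\frac{|\delta_k-\delta_k'|+|\delta_n-\delta_n'|}{|k-n|^{7/4}}.$$
Sum over $k$, and apply Young's inequality and (B1). This gives the second estimate in (14). The same computation with $\delta'=0$ gives the first.

By (14), (B3), (B4) and Lemma 4, the functions $\phi_{\rho,\chi w}$ and $\phi_{\rho,\chi\tilde w}$ are bounded in $H^\theta$. They differ from their primed versions by $O(\Delta)$. Also $w_n,\tilde w_n\ge c$ outside $E$. By (1) and (13), both functions satisfy the assumption on $\phi^0$ in Section 5, with $a=2\pi/3$.

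*Indices in $E$.* Estimating as in (6), the sum $\sum_{|k-n|>K}\log(1+t_{nk})$ is $O(1)$ and changes by $O(\Delta)$, for every $n$. Each remaining difference $|\rho_k-\rho_n|$ lies in $[h,C]$. Therefore, for all $n\ge1$,
$$P_n\asymp\prod_{0<|k-n|\le K}|\rho_k-\rho_n|,\qquad |\log P_n-\log P_n'|\le C\Delta/h.\tag{15}$$
By (10), at most $\kappa$ of these factors are smaller than $c_0/2$. So $P_n\ge ch^\kappa$. Since $h\le\alpha_n\le C$ and $\nu\ge\max(\kappa,1/2)$, we obtain
$$w_n,\ \tilde w_n\le Ch^{-2\nu}.$$
The logarithms of these weights change by $O(\Delta/h)$.

### Upper bounds in Theorem 2

By (2), Proposition 9 applies to both $\sigma_s$ and $\tilde\sigma_s$, with
$$a=2\pi/3,\qquad W=Ch^{-2\nu},\qquad \eta\le C\Delta/h.$$
It estimates $\sigma_s$ and $\sigma_s-\sigma_{s'}$, modulo constants, on $(0,2\pi/3)$ and on $(\pi/3,\pi)$. Normalize these functions to have mean zero on the overlap, and combine the two estimates. This gives
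$$\|\sigma_s\|_\theta\le Ch^{-\gamma},\qquad \|\sigma_s-\sigma_{s'}\|_\theta\le Ch^{-1-\gamma}\Delta.\tag{16}$$
For $\theta>0$, the case $t=0$ of the proposition also gives
$$\|\sigma_s\|_0\le Ch^{-\nu/3}.\tag{17}$$

### Lower bounds in Theorem 2

Choose $s^*\in\Omega^\theta(r,0)$ and an index $n$ that realize the definition of $\nu$. If $\nu\ge1$, replace $\beta^*$ by zero, which does not increase the norm. Put $s_h=(1-h)s^*$. Then $s_h\in\Omega^\theta(r,h)$.

If $\nu=1/2$, then $s_h$ has $\alpha_n=\pi h/2$. If $\nu\ge1$, then $\rho_{n+j}-\rho_n=jh$ for $0\le j\le\nu$, so (15) and (4) give $\tilde\alpha_n\le Ch^{2\nu}$. In both cases Lemma 8 applies with $\varepsilon=Ch^{2\nu}$. We claim that, for small $h$,
$$\|\sigma_{s_h}\|_\theta\ge ch^{-\gamma}.\tag{18}$$

- For $0<\theta\le1$, this is Lemma 8(i).
- For $\theta>1$, Lemma 8(i) gives $\|\sigma_{s_h}\|_1\ge ch^{-\nu}$. Combine this with (17) and the interpolation inequality $\|\sigma\|_1^\theta\le C\|\sigma\|_0^{\theta-1}\|\sigma\|_\theta$. The resulting exponent is $\nu\theta-\nu(\theta-1)/3=\gamma$.
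- For $\theta=0$, take $s^*$ from (11) with $k=\nu$ and $n\ge1/\varepsilon$, and use Lemma 8(ii). This choice is allowed because the constants in (15) do not depend on $n$.

This proves $R_\theta\ge ch^{-\gamma}$.

Finally, keep the same $s^*$ and compare $s_h$ with $s_{Ah}=(1-Ah)s^*\in\Omega^\theta(r,Ah)$. By (16) and (18), for a sufficiently large fixed $A$ and all small $h$,
$$\|\sigma_{s_h}-\sigma_{s_{Ah}}\|_\theta\ge ch^{-\gamma}-C(Ah)^{-\gamma}\ge\tfrac c2h^{-\gamma}.$$
Since $\|s_h-s_{Ah}\|_\theta\le Arh$, we get $L_\theta\ge c'h^{-1-\gamma}$. Theorem 2 is proved. ∎
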